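\documentclass[11pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Polarisation of shear waves and exponential decay in three-dimensional thermoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The energy of a clamped thermoelastic body is dissipated only through the divergence of the displacement, which vanishes on shear waves. Lebeau and Zuazua showed that the decay is never uniform in a convex body, and Burq and Lebeau characterised uniform decay by a condition on polarised rays. We show that uniform decay does occur in three dimensions. For every isotropic material of Poisson ratio below $1/3$, we construct a smooth star-shaped body whose energy decays exponentially. The proof transports the polarisation of a shear wave along its ray, and shapes the boundary so that no polarisation can remain in the kernel of the symbol of the divergence.
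\end{abstract}

\section{Introduction}

Let $\Omega\subset\RR^3$ be a bounded connected open set with smooth boundary. The displacement $u$ and temperature $\theta$ of a homogeneous isotropic body occupying $\Omega$ obey
\begin{equation}\label{eq:TE}
\begin{aligned}
\partial_t^2u-\mu\Delta u-(\lambda+\mu)\nabla\dv u+\alpha\nabla\theta&=0,\\
\partial_t\theta-\kappa\Delta\theta+\alpha\dv\partial_tu&=0,
\end{aligned}
\qquad u|_{\partial\Omega}=0,\quad \theta|_{\partial\Omega}=0,
\end{equation}
where $\mu>0$, $\lambda+\mu>0$, $\kappa>0$ and $\alpha\in\RR\setminus\{0\}$. The energy
\begin{equation}
E(t)=\frac12\int_\Omega\left(|\partial_tu|^2+\mu|\nabla u|^2+(\lambda+\mu)|\dv u|^2+|\theta|^2\right)
\end{equation}
satisfies $E'=-\kappa\|\nabla\theta\|^2$. Dafermos~\cite{Dafermos} showed that it tends to zero provided that, for every real $\omega$, the problem
\begin{equation}\label{eq:over}
-\Delta u=\omega^2u,\qquad \dv u=0,\qquad u|_{\partial\Omega}=0
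\end{equation}
has only the zero solution. The decay is called \emph{uniform} if there are $C,a>0$ such that $E(t)\le C\exp(-at)E(0)$ for all finite-energy solutions and all $t\ge0$.

At high frequency a shear wave is damped only if a reflection converts part of it into a pressure wave. Lebeau and Zuazua~\cite{LZ} proved that uniform decay fails if there are arbitrarily long rays reflected only perpendicularly or almost tangentially. In particular it fails in every convex domain. In the plane they gave a sufficient condition for uniform decay, and an example, due to Hulin, in which it holds. In three dimensions they found a further obstruction: a shear wave polarised perpendicularly to the plane of incidence is not converted at any angle. Burq and Lebeau~\cite{BL} then obtained a necessary and sufficient condition in terms of polarised rays.

This leaves the question of whether \emph{any} three-dimensional body has uniform decay. We know of no earlier example, and the requirements are severe. A periodic billiard orbit with two or three reflections lies in a plane, so it carries an undamped polarisation, while every smooth bounded domain in $\RR^3$ has a periodic orbit with at most four reflections~\cite{BG}. Our main result answers the question affirmatively.

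\begin{thm}\label{thm:main}
Let $\mu>0$ and $-\mu<\lambda<2\mu$. There is a bounded, strictly star-shaped domain $\Omega\subset\RR^3$ with $C^\infty$ boundary in which the energy of~\eqref{eq:TE} decays uniformly, for all $\kappa>0$ and $\alpha\neq0$. Moreover, this holds for a residual subset of a nonempty open set of smooth domains, in the $C^\infty$ topology.
\end{thm}

The condition $\lambda<2\mu$ says that the Poisson ratio $\lambda/(2\lambda+2\mu)$ is less than $1/3$, as it is for typical steels and glasses. We do not settle the case $\lambda\ge2\mu$.

A similar idea appears in a different subject. In work on the Proca field, Fewster~\cite{Fewster} needed the singularities of a Green operator composed with an operator that is characteristic everywhere, so that the calculus of wavefront sets gives no lower bound. He kept track of the fibre direction of the singularity in the sense of Dencker~\cite{Dencker}, identified it by transport along the ray, and applied the symbol of the characteristic operator to the transported fibre (Theorem~1.1 and Corollary~1.2 of~\cite{Fewster}). The divergence is also characteristic everywhere, and our treatment of it is analogous. Here the transport is trivial in the interior and is given by explicit linear maps at the boundary.

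Call a segment of a ray \emph{converting} if no shear polarisation can be transported along it without creating a pressure wave. Precise definitions are given in Section~\ref{sec:rays}. They depend on the material only through the ratio of the wave speeds,
\begin{equation}
c=\sqrt{(\lambda+2\mu)/\mu}.
\end{equation}
The hypothesis of Theorem~\ref{thm:main} is that $1<c<2$. The theorem follows from two statements, one analytic and one geometric.

\begin{thm}\label{thm:crit}
Let $c>1$. Suppose that every complete ray in $\overline\Omega$ contains a converting segment, and that~\eqref{eq:over} has only the zero solution for every $\omega$. Then the energy of~\eqref{eq:TE} decays uniformly.
\end{thm}

\begin{thm}\label{thm:geom}
Let $1<c<2$. There is a smooth, bounded, strictly star-shaped domain in $\RR^3$ in which every complete ray contains a converting segment.
\end{thm}

Theorem~\ref{thm:crit} is a version of the sufficiency half of the criterion in~\cite{BL}, and the principle behind it is not new. We prove it in full, in a form that needs no assumption on the order of contact between $\partial\Omega$ and its tangent lines. The main contribution is Theorem~\ref{thm:geom}.

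Section~\ref{sec:rays} sets up rays and their polarisations. Theorem~\ref{thm:crit} is proved in Section~\ref{sec:prop}, and Theorems~\ref{thm:geom} and~\ref{thm:main} in Section~\ref{sec:body}. Section~\ref{sec:conc} discusses the restriction on $c$.

Some further literature should be mentioned. Other results on slow decay are due to Henry, Lopes and Perissinotto~\cite{HLP} and Koch~\cite{Koch}, and Duyckaerts~\cite{Duyckaerts} treats magnetoelasticity by related methods. Matrix-valued defect measures were applied to the Lam\'e system in~\cite{BL}, and our boundary identity follows G\'erard and Leichtnam~\cite{GL}. Burq, Dehman and Le Rousseau~\cite{BDL} showed that a transport equation for a defect measure can be used even when rays are not unique. Our weak notion of ray is the one familiar from impact problems~\cite{Schatzman}. Planar domains without doubly normal chords go back to Bos~\cite{Bos}.

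\section{Background on rays and polarisations}\label{sec:rays}

\paragraph{General conventions} We rescale time and temperature so that $\mu=1$. The dot product is bilinear and $D=-\ii\nabla$. At a smooth boundary point, $n$ is the \emph{inward} unit normal, and $x_n$ is the signed distance to the boundary, positive inside.

\paragraph{Tables and rays} A \emph{table} $T\subset\RR^2$ or $\RR^3$ is the closure of a Lipschitz domain with piecewise smooth boundary. For $x\in\partial T$, let $N(x)$ be the closed convex cone generated by the limits of inward normals at smooth points tending to $x$. A \emph{ray} is a Lipschitz curve $\gamma$ in $T$ such that $|\gamma'|=1$ almost everywhere and
\begin{equation}
\gamma''=n(t)\,\dd\rho(t).
\end{equation}
Here the \emph{impulse} $\rho$ is a locally finite positive measure carried by the times of contact with $\partial T$, and $n(t)$ is a unit vector in $N(\gamma(t))$. A ray is \emph{complete} if it is defined on $\RR$. The time reversal of a ray is a ray.

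At a smooth boundary point the velocity can jump only along $n$, and keeps unit length. So a contact there is either tangential or a specular reflection with angle of incidence $\varphi<\pi/2$. A reflection is \emph{normal} if $\varphi=0$ and \emph{oblique} otherwise. It is \emph{steep} if $\sin\varphi<1/c$ and \emph{shallow} if $\sin\varphi>1/c$. A tangential contact with velocity $\xi$ is \emph{diffractive} if $\nabla^2x_n(\xi,\xi)>0$.

A compact segment of a ray is \emph{regular} if its endpoints are interior points and it has finitely many contacts, all at smooth points and each steep, shallow or diffractive. A regular segment is determined by its initial position and velocity.

\paragraph{Limits of tables} We write $T_j\to T$ if the following hold.
\begin{enumerate}[a)]
\item The sets and their boundaries converge locally in the Hausdorff sense.
\item If $x_j\in\partial T_j$ and $n_j\in N_j(x_j)$ converge to $x$ and $n$, then $n\in N(x)$.
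\item For each bounded set there is a smooth vector field $X$ such that $X\cdot n\ge1$ for all unit vectors $n\in N_j(x)$, all $x\in\partial T_j$ in that set, and all large $j$.
\end{enumerate}
A constant sequence of smooth compact tables satisfies these conditions.

A compact table is \emph{strictly star-shaped} about $x_0$ if $(x_0-x)\cdot n$ has a positive lower bound on unit vectors $n\in N(x)$. Such a table is a limit of smooth strictly star-shaped tables, with smooth convergence near its smooth boundary points. To see this, mollify its gauge function about $x_0$, and note that the gradient of the mollified function is an average of nearby gradients.

\begin{lemma}\label{lem:compact}
Let $T_j\to T$, and let $\gamma_j$ be rays in $T_j$, defined on intervals exhausting $\RR$, with $\gamma_j(0)$ bounded. Then their impulses are locally bounded. A subsequence converges to a complete ray in $T$, locally uniformly and with velocities converging almost everywhere.
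\end{lemma}
\begin{proof}
The identity
\begin{equation}\label{eq:virial}
\dd\big(X(\gamma)\cdot\gamma'\big)=\big((\gamma'\cdot\nabla)X\big)\cdot\gamma'\,\dd t+X\cdot n\,\dd\rho
\end{equation}
bounds the impulses. Helly's theorem gives the convergence, so the limit $\gamma$ has unit speed. It is straight away from $\partial T$. If a vector $Y$ has positive product with every nonzero element of $N(\gamma(t_0))$, then $Y\cdot\gamma_j''\ge0$ near $t_0$ for large $j$, and hence $Y\cdot\gamma''\ge0$ there. By differentiation of measures, the direction of $\gamma''$ lies in $N(\gamma(t))$ for $|\gamma''|$-almost every $t$.
\end{proof}

\paragraph{Hidden polarisations} Consider a reflection in $\RR^3$, with incoming velocity $\xi^-$ and outgoing velocity $\xi^+$. Write
\begin{equation}
\xi^\pm=\xi'\pm rn,\qquad k=|\xi'|=\sin\varphi,\qquad r=\sqrt{1-k^2}.
\end{equation}
If $k\ne0$, put $\sigma=n\times\xi'/k$ and $\eta^\pm=\xi^\pm\times\sigma$.

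A \emph{hidden polarisation} along a regular segment is a nonzero vector $e(t)\in\CC^3$ with $e\cdot\gamma'=0$, which is constant except at reflections. At a steep reflection it must satisfy
\begin{equation}\label{eq:steep}
e^-\cdot n=0,\qquad e^+=-e^-.
\end{equation}
At a shallow reflection, if $e^-=A\sigma+B\eta^-$, it must satisfy
\begin{equation}\label{eq:shallow}
e^+=-A\sigma-\exp(-2\ii\vartheta)B\eta^+,\qquad \tan\vartheta=\frac{r\tau}{k^2},\quad \tau=\sqrt{k^2-c^{-2}},
\end{equation}
with $0<\vartheta<\pi/2$. Both rules preserve $|e|$. A regular segment is \emph{converting} if it has no hidden polarisation.

Call $e$ \emph{linear} if it is a complex multiple of a real vector. At an oblique steep reflection,~\eqref{eq:steep} forces $e^-\in\CC\sigma$, so $e^-$ must be linear.

\begin{lemma}\label{lem:stable}
In Lemma~\ref{lem:compact}, suppose that the limit has a regular segment, and that the boundaries converge in $C^2$ near its contacts. Then for large $j$ the corresponding segment of $\gamma_j$ is regular. It has one reflection, of the same type, near each reflection of the limit. Near each diffractive contact it has at most one contact, which is either diffractive or a shallow reflection with $r\to0$. In $\RR^3$, if the limit segment is converting, then so is that of $\gamma_j$ for large $j$.
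\end{lemma}
\begin{proof}
Near a reflection of the limit, $\gamma_j$ arrives on a straight line at a nonzero angle to the boundary, reflects once and leaves. Near a diffractive contact the limit has no impulse, so by~\eqref{eq:virial} the impulse of $\gamma_j$ tends to zero and its velocity converges uniformly. Then $x_n\circ\gamma_j$ is strictly convex and nonnegative, and has at most one zero.

The rules~\eqref{eq:steep} and~\eqref{eq:shallow} are continuous in the data, and~\eqref{eq:shallow} tends to $e^+=-e^-$ as $r\to0$. Hence a subsequence of unit hidden polarisations along the $\gamma_j$ would converge, after adjusting signs, to a hidden polarisation along the limit.
\end{proof}

\section{Propagation of polarisation for the Lam\'e system}\label{sec:prop}

This section proves Theorem~\ref{thm:crit}. Put $L=\Delta+(c^2-1)\nabla\dv$, and let $H^m_h$ denote the semiclassical Sobolev spaces. We pass to subsequences freely.

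\subsection{Quasimodes with small divergence}

\begin{lemma}\label{lem:quasi}
Suppose that~\eqref{eq:over} has only zero solutions and that the decay is not uniform. Then there are $h\to0$ and $w=w_h\in C^\infty(\overline\Omega;\CC^3)$, bounded in every $H_h^m(\Omega)$, such that
\begin{equation}\label{eq:quasi}
w|_{\partial\Omega}=0,\qquad\|w\|=1,\qquad (-h^2L-1)w=o(h)\ \text{ in every }H^m_h,\qquad \|hD\cdot w\|\to0 .
\end{equation}
Moreover, $q=hD_nw|_{\partial\Omega}$ is bounded in $L^2(\partial\Omega)$.
\end{lemma}
\begin{proof}
System~\eqref{eq:TE} defines a contraction semigroup for $U=(u,v,\theta)\in H_0^1\times L^2\times L^2$, where $v=\partial_tu$. Its generator $\mathcal A$ has compact resolvent. An eigenvector with imaginary eigenvalue has $\theta=0$ and yields a solution of~\eqref{eq:over}, so there are none. A contraction semigroup on a Hilbert space is exponentially stable if its resolvent exists and is bounded on the imaginary axis~\cite{Pruss}. Hence there are $\omega=h^{-1}\to+\infty$ and $U$ with $\|U\|=1$ and $(\ii\omega-\mathcal A)U\to0$.

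Taking the real part of the product with $U$ gives $\nabla\theta\to0$. Thus $(\ii\omega-\mathcal A_0)(u,v)\to0$, where $\mathcal A_0(u,v)=(v,Lu)$ is skew-adjoint. Project $(u,v)$ onto the spectral subspace of $-\ii\mathcal A_0$ for $[\omega-1,\omega+1]$, which changes it by $o(1)$. Let $w$ be the normalised second component. Then $w$ lies in the corresponding spectral subspace of $\Lambda=\sqrt{-L}$, and $(\Lambda-\omega)w\to0$. Elliptic regularity gives the Sobolev bounds and the third statement in~\eqref{eq:quasi}.

The heat equation, multiplied by $h$, shows that $h\dv v\to0$ in $H_h^{-1}(\Omega)$. The same is therefore true of $d=hD\cdot w$. As $d$ is bounded in $H_h^1$, its squared norm on the layer $x_n<2\epsilon h$ is $O(\epsilon)$. Pairing $d$ with $\chi d$, where $\chi$ rises from $0$ to $1$ across $\epsilon h<x_n<2\epsilon h$, gives $\limsup\|d\|^2\le C\epsilon$. So $d\to0$ in $L^2$.

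Finally, multiply the equation by $X\cdot\nabla\bar w$, with $X=n$ on $\partial\Omega$, and integrate by parts. This is Rellich's identity, and it bounds $\int_{\partial\Omega}(|q|^2+(c^2-1)|n\cdot q|^2)$.
\end{proof}

\subsection{Boundary values}

A bounded vector-valued sequence $z$ in $L^2$ has, along a subsequence, a positive matrix-valued semiclassical measure $M_z$. It is defined by $\langle\Op(a)z_j,z_l\rangle\to\int a\,\dd(M_z)_{jl}$; see~\cite{GL,BL}. Its \emph{fibre} is the range of its density with respect to $\tr M_z$, and is defined almost everywhere. An operator with principal symbol $b$ changes the measure to $bM_zb^*$. So if that operator sends $z$ to $o(1)$, the fibre lies in $\ker b$. The fibre therefore plays the part of the polarisation set. Functions on $\Omega$ are always extended by zero.

Put $y=hD\times w$ and $d=hD\cdot w$. Then $\|y\|\to1$, and
\begin{equation}\label{eq:helm}
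\begin{gathered}
(-h^2\Delta-1)y=o(h),\qquad(-h^2\Delta-c^{-2})d=o(h),\\
hD\cdot y=0,\qquad c^2hDd-hD\times y=w+o(h).
\end{gathered}
\end{equation}
Let $(f,g)$ be the boundary values of $(y,hD_ny)$, and $(f_0,g_0)$ those of $(d,hD_nd)$. Write $\xi'$ for the tangential part of $hD$, and also for its symbol. Restrict the definitions of $y$ and $d$, and the second line of~\eqref{eq:helm}, to the boundary. With $q_n=n\cdot q$, this gives
\begin{equation}\label{eq:cauchy}
f=n\times q,\qquad g=-c^2q_n\,n\times\xi'-(\xi'\cdot f)n,\qquad f_0=q_n,\qquad g_0=c^{-2}\xi'\cdot q,
\end{equation}
modulo $o(1)$. Let $Q$ be the measure of $q$ on $T^*\partial\Omega$. Quadratic expressions such as $fg^*$ will denote the measures obtained from $Q$ through~\eqref{eq:cauchy}.

\begin{lemma}\label{lem:green}
The measure $M=M_y$ is supported in $\overline\Omega\times S^2$, and $m=\tr M$ has mass one. It is invariant under the straight-line flow in $\Omega$. In boundary normal coordinates, put $R=1-|\xi'|^2$. For $a\in C_0^\infty$,
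\begin{equation}\label{eq:green}
2\int\xi\cdot\nabla_xa\,\dd M=-\int_{T^*\partial\Omega}\big[a_0(fg^*+gf^*)+a_1(gg^*+Rff^*)\big].
\end{equation}
Here $a_0\pm ra_1=a(x,\xi'\pm rn)$ where $R=r^2>0$, and $a_0=a$, $a_1=n\cdot\nabla_\xi a$ where $R=0$. Both measures on the right vanish where $R<0$.
\end{lemma}
\begin{proof}
Put $P=-h^2\Delta-1$. For each $l$, the zero extension of $(hD_n)^ly$ is bounded in $H_h^{1/4}$, so none of its mass escapes to $|\xi|=\infty$. For $l\le2$, it differs from $(hD_n)^l$ applied to the zero extension of $y$ by boundary layers. These are $O(h^{1/2})$ in a negative Sobolev norm, by~\eqref{eq:cauchy}. This proves the statements on support and mass.

Suppose first that $a=a_0+a_1\xi_n$, with compactly supported tangential symbols $a_0,a_1$, and let $A=A_0+A_1hD_n$ be a quantisation. Green's formula gives
\begin{equation}
\frac{\ii}{h}\langle[P,A]y_j,y_l\rangle=-\langle hD_nAy_j,y_l\rangle_{\partial\Omega}-\langle Ay_j,hD_ny_l\rangle_{\partial\Omega}+o(1).
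\end{equation}
On the boundary, $Ay=A_0f+A_1g$ and $hD_nAy=A_0g+A_1Rf+o(1)$. The operator on the left has order at most two in $hD_n$, and principal symbol $2\xi\cdot\nabla_xa$. By the first paragraph we may pass to the limit, obtaining~\eqref{eq:green}. If $a_0,a_1$ are supported in $R<0$, the left side is zero, which gives the last statement.

For general $a$, the Malgrange division theorem gives $a=a_0+a_1\xi_n+\tilde a\,(|\xi|^2-1)$, and the last term contributes nothing. For $a$ supported in the interior there is no boundary term, which gives the invariance.
\end{proof}

The next lemma uses the smallness of the divergence.

\begin{lemma}\label{lem:fibre}
The measure $\re(f\cdot\bar g)$ vanishes. Vectors $q$ in the fibre of $Q$ satisfy
\begin{equation}\label{eq:fibre}
q_n=\xi'\cdot q=0\quad\text{where }k<1/c,\qquad\qquad \xi'\cdot q=\ii c^2\tau q_n\quad\text{where }k>1/c .
\end{equation}
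\end{lemma}
\begin{proof}
Apply the computation of Lemma~\ref{lem:green} to $d$, whose measure is zero. It gives
\begin{equation}
\re(f_0\bar g_0)=0,\qquad |g_0|^2+(c^{-2}-k^2)|f_0|^2=0 .
\end{equation}
The second identity proves the first part of~\eqref{eq:fibre}. By~\eqref{eq:cauchy}, $\re(f\cdot\bar g)=-c^4\re(f_0\bar g_0)=0$.

Now let $\chi$ be a tangential cutoff supported near the boundary in $k>1/c$, and extend $\tau$ outside its support as a positive symbol. Then $z=(hD_n-\ii\Op\tau)\Op(\chi)d$ satisfies $h\partial_nz=\Op(\tau)z+O(h)$ in $L^2$. By G\aa rding's inequality,
\begin{equation}
h\|z\|^2_{\partial\Omega}=-2\re\langle h\partial_nz,z\rangle\le-C^{-1}\|z\|^2+Ch\|z\|=O(h^2).
\end{equation}
Thus $g_0=\ii\tau f_0$ on the fibre, which is the second part of~\eqref{eq:fibre}.
\end{proof}

\subsection{Propagation of the support}

Let $G$ be the set of diffractive points in phase space.

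\begin{lemma}\label{lem:ray}
There is a complete ray with $(\gamma(t),\gamma'(t))\in\supp m$ for almost every $t$. Moreover, both measures on the right of~\eqref{eq:green} vanish on $G$.
\end{lemma}
\begin{proof}
Take the trace of~\eqref{eq:green}. The $a_0$ term drops out by Lemma~\ref{lem:fibre}. The coefficient of $a_1$ is the positive measure $m_0=|g|^2+R|f|^2$ on $\{R\ge0\}$. Now $a_1$ is the average of $n\cdot\nabla_\xi a$ over the interval from $\xi^-$ to $\xi^+$. Spreading $m_0/2$ uniformly over these intervals gives a finite positive measure $m_1$ on $\partial\Omega\times\{|\xi|\le1\}$ such that
\begin{equation}
\int\xi\cdot\nabla_xa\,\dd m+\int n\cdot\nabla_\xi a\,\dd m_1=0\qquad\text{for all }a\in C_0^\infty(\RR^6).
\end{equation}
Put $\pi=m+m_1$ and $\zeta=\dd m/\dd\pi$. The bounded Borel field $V=(\zeta\xi,(1-\zeta)n)$ satisfies $\dv(V\pi)=0$.

We use the superposition principle~\cite[Theorem~8.2.1]{AGS}. On any bounded parameter interval, it provides a measure on absolutely continuous integral curves of $V$ whose marginal at every parameter value is $\pi$. In particular, almost every curve spends zero time in a given $\pi$-null set. Reparametrised by $t=\int\zeta$, almost every curve is therefore a ray lying in $\supp m$ for almost every $t$, with impulse $\int(1-\zeta)$. By~\eqref{eq:virial}, the duration of this ray tends to infinity with the length of the parameter interval. Lemma~\ref{lem:compact} yields the complete ray.

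Along an integral curve, at points of $G$, the function $\xi\cdot\nabla x_n$ has derivative $\zeta\nabla^2x_n(\xi,\xi)+1-\zeta>0$. But the function vanishes on $G$, and the derivative of an absolutely continuous function vanishes almost everywhere on its zero set. So the curves spend zero time in $G$, and $\pi(G)=0$. Hence $|g|^2=m_0=0$ on $G$. The last statement follows by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:crit}}

Suppose that the decay is not uniform, and take $M$ as above. In the interior, a vector $y$ in the fibre of $M$ satisfies $\xi\cdot y=0$, so $y=\xi\times e$ for a unique $e$ with $\xi\cdot e=0$. We show that $e$ obeys the rules for a hidden polarisation. It is constant along interior lines by Lemma~\ref{lem:green}.

\emph{Reflections.} Where $R=r^2>0$, put $y^\pm=\frac12(f\pm g/r)$. The right side of~\eqref{eq:green} becomes
\begin{equation}
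-\int2r\big[a(x,\xi^+)\,y^+(y^+)^*-a(x,\xi^-)\,y^-(y^-)^*\big].
\end{equation}
As $M$ vanishes outside $\overline\Omega$, the measures $2r\,y^\pm(y^\pm)^*$ are its outgoing and incoming fluxes. Write $y^\pm=\xi^\pm\times e^\pm$.

At a steep point,~\eqref{eq:cauchy} and~\eqref{eq:fibre} give $e^\pm=\pm q/(2r)$ with $q\cdot n=0$. This is~\eqref{eq:steep}. At a shallow point, write $q=q_1\xi'/k+q_2\sigma+q_nn$. Then~\eqref{eq:cauchy} and~\eqref{eq:fibre} give
\begin{equation}
e^\pm=\pm\frac{q_2}{2r}\,\sigma-\frac12\Big(q_1\mp\frac{c^2k}{r}q_n\Big)\eta^\pm
=\pm\frac{q_2}{2r}\,\sigma-\frac{q_1}2\Big(1\pm\frac{\ii k^2}{r\tau}\Big)\eta^\pm ,
\end{equation}
which is~\eqref{eq:shallow}. In both cases the incoming fibre lies in the domain of the reflection rule, and the outgoing flux is the image of the incoming flux under that rule.

\emph{Diffractive contacts.} Near a point of $G$, let $\beta(x,\xi)$ be the minimum of $x_n$ along the line $x+t\xi$, for small $t$. This function is smooth and constant along lines, and it vanishes exactly on the tangent lines. On the boundary, $\beta$ is $-(\xi\cdot n)^2$ times a smooth positive function. Hence $\beta(x,\xi^+)-\beta(x,\xi^-)=O(r^3)$.

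Apply~\eqref{eq:green} to $a\psi(\beta/\epsilon)$, where $a$ has small support, $\psi\in C_0^\infty(\RR)$ and $\psi(0)=1$. In $R>0$ the coefficients $a_0,a_1$ are supported where $r^2\le C\epsilon$, and they are bounded uniformly in $\epsilon$. The set $R\le0$ contributes nothing, by Lemmas~\ref{lem:green} and~\ref{lem:ray}. So the right side tends to zero with $\epsilon$. It follows that the restriction of $M$ to the tangent lines is invariant under the straight-line flow.

\emph{Conclusion.} The ray of Lemma~\ref{lem:ray} has a converting segment, say on $[0,t_1]$. Let $\mathcal U$ be a small neighbourhood of its initial point in a hypersurface of $\Omega\times S^2$ transverse to the flow. By Lemmas~\ref{lem:compact} and~\ref{lem:stable}, every ray issuing from $\mathcal U$ is regular and converting on $[0,t_1]$.

Between successive contacts of the given ray, $M$ is the product of $\dd t$ with a transverse measure. Pull these measures back along the rays to measures $M^0,\dots,M^J$ on $\mathcal U$. We have shown that, almost everywhere, the fibre of $M^j$ lies in the domain of the relevant rule and is mapped by it onto the fibre of $M^{j+1}$. The rule is the identity for rays that miss the boundary or touch it diffractively. A nonzero vector in the fibre of $M^0$ would thus generate a hidden polarisation. Therefore $M^0=0$, although the initial point lies in $\supp m$. This contradiction proves the theorem.\qed

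\section{Construction of the body}\label{sec:body}

The body is a long, slowly narrowing horn standing on a low dome. Its cross-section is a planar star with three arms, each itself a horn. The plan of the proof is as follows.

A ray that climbs a horn either reaches the tip along a straight line, or turns round after becoming nearly horizontal. The tips are aimed so that no ray can keep to the first alternative. A nearly horizontal ray follows a ray of the cross-section, and so makes a run of steep reflections. If it misses the dome during the run, the tilt of the walls makes their normals span $\RR^3$, contradicting~\eqref{eq:steep}. If it bounces on the dome, the phase in~\eqref{eq:shallow} destroys the linearity that the walls require.

\subsection{Horns}

Let $S$ be a compact interval or a smooth compact planar table, strictly star-shaped about $0$, with gauge function $\ell$. For $0<\delta<1$ and small $s>0$, define
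\begin{equation}
F(Z)=\delta(1-Z)+(1-\delta)(1-Z)^2,\qquad H_s=\{(x,z):z\le1/s,\ \ell(x)\le F(sz)\}.
\end{equation}
The tip of the horn $H_s$ is $p=(0,1/s)$. At a point $(x,z)$ of its wall, the inward normal is a positive multiple of
\begin{equation}\label{eq:normal}
\big(\nu,\ s|F'(sz)|\,\hat x\cdot\nu\big),
\end{equation}
where $\hat x=x/\ell(x)$ and $\nu$ is the inward normal of $S$ at $\hat x$. The last component is negative, and is $O(s)$ for $z$ bounded below.

Call a straight segment \emph{radial} if it lies on a line through $p$ within the cone $\ell(x)\le\delta(1-sz)$. Radial segments satisfy $|z'|\to1$ as $s\to0$. Below the tip, they do not meet the wall.

\begin{lemma}\label{lem:horn}
Fix $z_*>0$. Let $s\to0$, and let $\gamma_s$ be complete rays in tables that coincide with $H_s$ in $z\ge z_*/2$. After passing to a subsequence, one of the following holds.
\begin{enumerate}[a)]
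\item After translations in $t$ and $z$ and a dilation, the $\gamma_s$ converge to a complete horizontal ray in $S\times\RR$. The walls converge smoothly, and the limit involves only the region $z>z_*/2$.
\item Every part of $\gamma_s$ in $z\ge z_*$ consists of radial segments running to or from the tip.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose first that, along a subsequence, there are times at which $z=z_s\in[z_*,1/s)$ and a one-sided value of $z'$ tends to zero. Dilate by $1/F(sz_s)$ about $(0,z_s)$. The tip is then at distance at least $1/s$, the level $z_*/2$ is at distance at least $z_*/2$, and the wall converges to $\partial S\times\RR$. While the ray remains above that level, its impulse on bounded time intervals is bounded, by~\eqref{eq:virial} with $X=(-x,0)$. The vertical part of the impulse is $O(s)$. Hence $z'\to0$ locally uniformly, the ray does remain above that level, and Lemma~\ref{lem:compact} gives~(a).

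Otherwise $|z'|$ has a positive lower bound, independent of $s$, whenever $z_*\le z<1/s$. The jumps of $z'$ there are $O(s)$, so $z'$ cannot change sign. Thus the ray reaches the tip in one direction of time.

Convexity of $F$ gives $((x,z)-p)\cdot n\ge0$ on the wall. For a ray leaving $p$ at time $0$, this implies $(|\gamma-p|^2)''\ge2$, and so $|\gamma(t)-p|\ge t$. As the speed is one, the ray is straight. It lies in the tangent cone at $p$, so it is radial.
\end{proof}

\subsection{The cross-section}

Let $B$ be a closed disc centred at $0$. A \emph{block} in a planar table is a regular segment, disjoint from $B$, whose contacts $x^1,\dots,x^J$ are steep reflections with the following properties.
\begin{enumerate}[(B1)]
\item The first and last are oblique, and no two consecutive ones are normal.
\item The vectors $(\nu^j,x^j\cdot\nu^j)$ span $\RR^3$, where $\nu^j$ is the inward normal at $x^j$.
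\end{enumerate}
Condition (B2) says that the tangent lines at the $x^j$ are neither concurrent nor all parallel. By Lemma~\ref{lem:stable}, a segment converging to a block is eventually a block.

\begin{prop}\label{prop:section}
Let $1<c<2$. There are a smooth compact planar table $\Sigma$, strictly star-shaped about $0$, and a disc $B$, such that every complete ray in $\Sigma$ contains a block.
\end{prop}
\begin{proof}
Take a closed equilateral triangle $\triangle$ that contains $0$ in its interior, with $0$ on none of its altitudes. Let $B$ be a small disc in its interior.

For each side use Cartesian coordinates $(x,z)$ in which the side is $S\times\{0\}$, the triangle lies in $z\le0$, and the point $0$ of $\triangle$ has $x=0$. Attach the arm $H_s\cap\{z\ge0\}$ to this side. Choose $\delta$ so small that, for each side, $2\delta S$ is interior to $S$ and does not contain the $x$-coordinate of the opposite vertex.

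The boundary now consists of three \emph{walls}, each running from one tip, through a vertex of $\triangle$, to another tip. Each wall bounds a convex obstacle, with a corner of angle close to $2\pi/3$ at the vertex. Round this corner within distance $s$ of the vertex, so that the wall becomes a smooth arc of nonzero curvature. Call the resulting table $\Sigma_s$. For small $s$ it has three properties.
\begin{enumerate}[i)]
\item It is strictly star-shaped about $0$. Along the arms this follows from the convexity of $F$ and $F'(1)=-\delta$. Near a vertex, the normals lie up to $o(1)$ between the directions of the two sides issuing from it.
\item The normal along each wall turns through $\pi/3+o(1)$. Since the wall bounds a strictly convex obstacle, a ray cannot meet it twice without an intervening contact elsewhere.
\item Any two walls enclose an arm. In the coordinates of that arm, all their normals have strictly negative $z$-component. In particular, two consecutive reflections cannot both be normal.
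\end{enumerate}
As $s\to0$, the tables $\Sigma_s$ converge to the union of $\triangle$ with three half-strips.

We claim that any twelve consecutive steep reflections, alternating between two walls and joined by chords that avoid $B$, contain a block. By~(iii), the velocity $z'$ decreases strictly at each reflection, so no height occurs at more than two of them. The middle ten include five on the same wall, and hence three distinct points of that wall. Tangent lines at three distinct points of a strictly convex arc that turns through less than $\pi$ are neither concurrent nor parallel. This gives (B2). Discarding the first or last reflection if it is normal gives (B1).

Suppose now that, for a sequence $s\to0$, there are complete rays $\gamma_s$ in $\Sigma_s$ containing no block. We reach a contradiction in two steps.

First, fix $z_*>0$, and suppose that infinitely many $\gamma_s$ reach height $z_*$ in some arm. Apply Lemma~\ref{lem:horn} to each arm. Alternative~(a) gives arbitrarily many consecutive, almost normal, alternating reflections, and so a block. Hence~(b) holds in all three arms, and $\gamma_s$ leaves some tip radially. By the choice of $\delta$, it crosses $\triangle$ and leaves through another side, at a distance from the vertices that is bounded below. In the coordinates of the new arm it has $z'\to1/2$, and this remains true until it passes height $z_*$. This contradicts~(b). So the greatest height reached by $\gamma_s$ tends to zero.

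Second, pass to a limit ray. It stays in $\triangle$ and is straight except at the vertices, so it runs along the sides from vertex to vertex. By~(ii), $\gamma_s$ makes exactly one reflection near each visit to a vertex. The angle of incidence tends to $0$ if the limit ray goes back along the same side, and to $\pi/6$ if it turns onto the other side. \emph{Since $c<2$, all these reflections are steep.} If the limit ray never turns, the claim above gives a block.

Otherwise it visits the three vertices $v_1,v_2,v_3$ in succession. The tangent line at the reflection near $v_2$ tends to the line $l$ through $v_2$ parallel to $v_1v_3$. The tangent line near $v_1$ tends either to the perpendicular to $v_1v_2$ at $v_1$, or to the parallel to $v_2v_3$ through $v_1$. Both of these cross $l$ on the same side of $v_2$. By symmetry, the limiting tangent at $v_3$ crosses $l$ on the opposite side. So (B2) holds for small $s$. Adding the preceding or following reflection where necessary gives (B1), by~(iii). Again there is a block, a contradiction.

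Thus every complete ray in $\Sigma_s$ contains a block, for some $s>0$. Approximate this table by smooth strictly star-shaped ones. By Lemmas~\ref{lem:compact} and~\ref{lem:stable}, all sufficiently close approximations have the same property.
\end{proof}

\subsection{Proof of Theorems~\ref{thm:geom} and~\ref{thm:main}}

Fix $\Sigma$ and $B$ as in Proposition~\ref{prop:section}. Choose $x_*\in B\setminus\{0\}$ so close to $0$ that $\Sigma$ is also strictly star-shaped about $x_*$. Define the \emph{dome} by
\begin{equation}
b(x)=-\epsilon|x-x_*|^2,
\end{equation}
where $\epsilon>0$ is so small that $|\nabla b|\le1/10$ and $\epsilon|x|^2\le1/2$ on $2\Sigma$. Then
\begin{equation}\label{eq:acute}
\nu\cdot\nabla b>0\qquad\text{on }\partial\Sigma .
\end{equation}
Form the horn $H_s$ over $S=\Sigma$, with a new $\delta$ so small that $x_*\notin2\delta\Sigma$. Put
\begin{equation}
T_s=\{(x,z)\in H_s:\ x\in2\Sigma,\ z\ge b(x)\}.
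\end{equation}
For small $s$, the boundary of $T_s$ consists of the wall of the horn and the dome. It is smooth except at the tip and along the rim where these meet.

The table $T_s$ is strictly star-shaped about $(0,1)$. Indeed, the product of $(0,1)-(x,z)$ with the unnormalised inward normal is $1+\epsilon(|x_*|^2-|x|^2)$ on the dome, and $F(sz)+sF'(sz)(1-z)$ on the wall. Both are positive. As $s\to0$, the tables converge to
\begin{equation}
T_0=\{(x,z):x\in\Sigma,\ z\ge b(x)\}.
\end{equation}

\begin{lemma}\label{lem:horizontal}
Let $s\to0$, and let $\gamma_s$ be complete rays in $T_s$. Suppose either that they converge to a horizontal ray in $T_0$, or that they satisfy alternative~(a) of Lemma~\ref{lem:horn} with $z_*=1$. Then $\gamma_s$ contains a converting segment for small $s$.
\end{lemma}
\begin{proof}
We treat the first case. The second is the same with the dome absent, since dilations do not affect hidden polarisations.

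Write the limit as $(x(t),z_0)$. In $T_0$ the normals to the wall are horizontal, and those to the dome have positive vertical component. The limit has no vertical impulse, so $x(t)$ is a complete ray in $\Sigma$. Choose a block in it.

At each reflection of the block, the derivative of $b(x(t))$ jumps upwards, by~\eqref{eq:acute}. So $b(x(t))$ has no local maximum there. Since $b(x(t))\le z_0$, the reflection takes place strictly above the dome. Shorten the two ends of the block so that they also lie above the dome.

On each chord between reflections, $z_0-b(x(t))$ is strictly convex and nonnegative. So the chord meets the dome at most once, and diffractively. At such a contact,
\begin{equation}\label{eq:slope}
\nabla b\cdot x'=0,\qquad\nabla b\neq0,
\end{equation}
the second because the block avoids $x_*$.

By Lemma~\ref{lem:stable}, the corresponding segment of $\gamma_s$ is regular. It makes steep reflections on the wall. Between two of these it has at most one contact with the dome, which is diffractive or a shallow reflection with $r\to0$.

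Suppose that it has a hidden polarisation $e$, with $|e|=1$. The first reflection is oblique in the limit, by (B1), and there $e$ is proportional to $\xi\times n$. After adjusting its phase, $e$ is therefore real and tends to the vertical unit vector. It stays the same up to sign until the first shallow reflection. There are two cases.

\emph{There is no shallow reflection.} By~\eqref{eq:steep}, $e$ is orthogonal to all the wall normals~\eqref{eq:normal} on the segment. Let $z_s$ be the height at the first reflection, and divide the last components of these normals by $s|F'(sz_s)|$. Since $|F'|\ge\delta$ and $sz$ varies by $O(s)$, the resulting vectors converge to $(\nu^j,x^j\cdot\nu^j)$. By (B2) the normals span $\RR^3$ for small $s$, so $e=0$, a contradiction.

\emph{There is a shallow reflection.} At the first one, write $e^-=A_1\sigma+A_2\eta^-$, with $A_1,A_2$ real. As $s\to0$, the vectors $\sigma$ and $\eta^-$ tend to an orthonormal basis of the vertical plane perpendicular to $x'$, and $\eta^-$ tends to the normal of the dome. By~\eqref{eq:slope} this normal is neither vertical nor horizontal. Hence $A_1A_2\ne0$ for small $s$. Also $0<\vartheta<\pi/4$, because $r$ is small and positive. So $e^+$ in~\eqref{eq:shallow} is not linear, and the next reflection on the wall must be exactly normal.

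By (B1), that reflection is not the last of the block, and the wall reflection preceding it is oblique. The ray now retraces its path. It meets the dome at the same point, with the same $\vartheta$, with $\sigma$ replaced by $-\sigma$, and with $\eta^+$ and $\eta^-$ exchanged. Afterwards its polarisation is
\begin{equation}
\pm\big(A_1\sigma+\exp(-4\ii\vartheta)A_2\eta^-\big),
\end{equation}
which is still not linear. Its next reflection belongs to the segment and is the preceding oblique steep reflection in reverse. This contradicts~\eqref{eq:steep}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
Suppose that, for a sequence $s\to0$, there are complete rays $\gamma_s$ in $T_s$ without converting segments.

Assume first that infinitely many of them reach $z=1$. By Lemma~\ref{lem:horizontal}, alternative~(b) of Lemma~\ref{lem:horn} holds with $z_*=1$. So $\gamma_s$ leaves the tip radially, and meets the dome over a point of $2\delta\Sigma$. Take this as time zero and pass to a limit in $T_0$. The limit arrives vertically, and leaves with
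\begin{equation}
z'=\frac{1-|\nabla b|^2}{1+|\nabla b|^2}\in(9/10,\,1),
\end{equation}
since $0<|\nabla b|\le1/10$ on $2\delta\Sigma$. Thereafter $z-b(x)$ increases, so the dome is not met again and $z'$ stays constant. Hence $\gamma_s$ re-enters $z\ge1$ with $z'$ bounded away from $1$. It is not radial there, contradicting~(b).

Thus $z<1$ along $\gamma_s$ for small $s$. Translate time so that $z(0)$ is within $s$ of $\sup z$, and pass to a limit in $T_0$. The height of the limit is convex, because no inward normal of $T_0$ points downwards. It also has a maximum at $t=0$, so it is constant. Lemma~\ref{lem:horizontal} gives a contradiction.

Therefore, for some $s>0$, every complete ray in $T_s$ contains a converting segment. Approximate $T_s$ by smooth strictly star-shaped tables. If infinitely many of these had a complete ray without a converting segment, Lemma~\ref{lem:compact} would give a limit ray in $T_s$. Applying Lemma~\ref{lem:stable} to a converting segment of that limit yields a contradiction.
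\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:compact} and~\ref{lem:stable}, the smooth strictly star-shaped domains in which every complete ray contains a converting segment form an open set. It is nonempty by Theorem~\ref{thm:geom}.

All eigenvalues of the scalar Dirichlet Laplacian are simple for a generic domain~\cite{Micheletti,Uhlenbeck}. More precisely, for each $J$, simplicity of the first $J$ eigenvalues is an open and dense condition in the $C^l$ topology for all large $l$, and hence in the $C^\infty$ topology. So the spectrum is simple on a residual subset of our open set.

In such a domain, a nonzero solution of~\eqref{eq:over} has the form $u=\psi e$, where $\psi$ is a real eigenfunction and $e\in\CC^3\setminus\{0\}$ is constant. Then $\dv u=0$ makes $\psi$ constant along some real direction, and the boundary condition forces $\psi=0$. So~\eqref{eq:over} has only the zero solution, and Theorem~\ref{thm:crit} applies.
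\end{proof}

\section{Conclusion}\label{sec:conc}

Heat conduction alone can make the energy of a smooth three-dimensional elastic body decay exponentially, and the body can be star-shaped. Knowledge of where the shear waves travel would not have been enough to prove this, because every oblique steep reflection lets one polarisation through. The decay comes from the incompatibility of these polarisations at successive reflections, together with the phase shift at a shallow one.

The hypothesis $c<2$ was used once, to make reflection at the angle $\pi/6$ steep in the proof of Proposition~\ref{prop:section}. For $c\ge2$, rays circulating around the central triangle are no longer controlled by our argument. We do not know whether another shape succeeds for these materials, or whether Poisson ratio $1/3$ is a true threshold. The proof also uses compactness throughout, so it gives no explicit values for the parameter $s$ or the rate of decay.

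\end{document}
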